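\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\f}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\U}{\Upsilon}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zero products and the law of nullity]{Zero products and the law of nullity\\ in the algebra of Toeplitz operators}
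\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero divisors in the non-closed algebra generated by the Toeplitz
operators on the Hardy space of the disk. The projections onto model spaces are
obvious zero divisors. We prove that they are the only source of zero products:
the quotient by the ideal they generate has no zero divisors, and it even embeds
in a division ring. This extends the Aleman--Vukoti\'c theorem on products of
Toeplitz operators to products of arbitrary polynomials in Toeplitz operators.
We compute the rank of a block Toeplitz operator over the division ring in
terms of its symbol and obtain Sylvester's law of nullity for products of
block Toeplitz operators. In the last section we show that a product of nonzero
Toeplitz operators and injective Hankel operators, in any number and any order,
has infinite rank.
\end{abstract}

\maketitle

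\section{\bf Introduction}

The zero product problem for Toeplitz operators goes back to Brown and Halmos
[BH]. For a bounded function $\f$ on the unit circle $\T$, the {\it Toeplitz
operator} $T_\f$ acts on the Hardy space $H^2$ by
$$
T_\f f=\pp_+\f f,
$$
where $\pp_+$ is the Riesz projection. It was shown in [BH] that $T_\f T_\psi=0$
only if $\f=0$ or $\psi=0$. The same question for more factors turned out to be
much harder. It was answered for five factors in [Guo] and for six in [Gu1].
Aleman and Vukoti\'c [AV] settled it for any number of factors by means of nearly
invariant subspaces of vector-valued Hardy spaces. Their paper also contains a
version for matrix symbols.

The theorem of [AV] concerns the semigroup generated by the Toeplitz operators.
In this paper we consider the corresponding problem for the {\it algebra} they
generate. Let $X_1,\dots,X_k$ be finite sums of finite products of Toeplitz
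operators. What can be said about the factors if $X_1\cdots X_k=0$?

Two new features appear here. First, a factor such as $T_{\f\psi}-T_\f T_\psi$ has
zero symbol and can be compact, so it cannot be detected by its symbol. Second,
zero divisors do exist. If $\theta$ is an inner function and
$$
P_\theta=I-T_\theta T_{\bar\theta}
$$
is the projection onto the {\it model space} $H^2\ominus\theta H^2$, then
$T_{\bar\theta}P_\theta=0$.

It is convenient to allow symbols that belong to $L^p$ for all $p<\infty$. Let
$\cT$ be the algebra generated by the Toeplitz operators with such symbols, and
let $\M$ be its two-sided ideal generated by the $P_\theta$. No closures are taken.
Our main result is that {\it the algebra $\cT/\M$ embeds in a division ring}. In
particular,
\begin{equation}
\label{1.1}
X_1\cdots X_k\in\M\quad\Longrightarrow\quad X_j\in\M\ \text{ for some }j.
\end{equation}
No smaller ideal has this property. The ideal $\M$ contains all finite rank
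operators in $\cT$ and no nonzero Toeplitz operator. Thus the solution of the
Brown--Halmos problem is the special case of (\ref{1.1}) in which every $X_j$ is a
single Toeplitz operator. Our proof does not rely on that case.

A closely related problem concerns Toeplitz operators with $n\times n$ matrix
symbols. Products of two such operators were analyzed in [GZ]. The direct matrix
analog of the theorem of [AV] says that in a zero product one of the symbols is
singular almost everywhere, and we claim no novelty for that statement. It gives
no information about products of operators with singular symbols. Denote by
$\rho(\Phi)$ the least $r$ for which $T_\Phi=T_FT_G$ with $F$ of size $n\times r$
and $G$ of size $r\times n$. We prove that if $T_{\Phi_1}\cdots T_{\Phi_k}$ has
finite rank, then
\begin{equation}
\label{1.2}
\sum_{j=1}^k\big(n-\rho(\Phi_j)\big)\ge n,
\end{equation}
exactly as for matrices over a field. The number $\rho(\Phi)$ is at least the
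essential supremum of $\rank\Phi(\z)$, and it can be equal to $n$ for a symbol
whose values all have rank one.

One can also allow Hankel operators among the factors. Products of Hankel
operators alone were studied in [XZ] and [Gu2]; see [GLM] for recent work on
products of Hankel and Toeplitz operators. We show that a mixed product of any
length can have finite rank only if a Toeplitz factor is zero or a Hankel factor
has nontrivial kernel. To our knowledge this statement, as well as (\ref{1.1}) and
(\ref{1.2}), was not known before. We do not attempt to classify the zero products
in which one of the factors already belongs to $\M$.

The algebraic scheme of the proof is borrowed from the theory of skew fields of
fractions [C], [CS], [S]. This applies to linearization and to the computation of
a rank by means of ``shrunk subspaces'' (see also [FR]); for a use of these ideas
in free probability see [MSY]. The use of vector-valued kernels in the zero
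product problem goes back to [AV]. We also use the balanced unitary-valued
functions of [V] and [AP].

In \S 3 we define $\rho(\Phi)$ in terms of analytic and antianalytic families of
subspaces and establish its elementary properties. In \S 4 we extend it to a rank
function on all matrices over $\cT$. In \S 5 we prove that this function vanishes
precisely on $\M$ and give a function-theoretic test for membership in $\M$. The
main theorem is obtained in \S 6. Block Toeplitz operators are treated in \S 7 and
mixed products in \S 8. The notation and the known facts that we need are
collected in \S 2.

\section{\bf Preliminaries}

{\bf The algebra $\cT$.} Put $L^\omega=\bigcap_{p<\infty}L^p(\T)$. Convergence in
$L^\omega$ means convergence in every $L^p$, $p<\infty$. By H\"older's inequality,
$L^\omega$ is an algebra with continuous multiplication. By the M.~Riesz theorem,
$\pp_+$ and $\pp_-=I-\pp_+$ act continuously on it. Let $H^\omega=\pp_+L^\omega$.
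For $\f\in L^\omega$ the operator $T_\f$ maps $H^\omega$ into itself, and $\cT$ is
the algebra of linear transformations of $H^\omega$ generated by these operators.
Each $X\in\cT$ has an adjoint $X^*\in\cT$ with respect to the inner product of
$H^2$. The ideal $\M$ consists of the finite sums of operators $YP_\theta Z$ with
$Y,Z\in\cT$ and $\theta$ inner.

Since $H^\omega$ is dense in $H^2$, an expression formed from bounded symbols is
zero (has finite rank) on $H^2$ if and only if it is zero (has finite rank) on
$H^\omega$. So the classical setting is included in ours.

We write $\mm_{m,n}$ for the space of $m\times n$ matrices. An $m\times n$ matrix
over $\cT$ is identified with an operator from $H^\omega(\C^n)$ to
$H^\omega(\C^m)$. An example is the block Toeplitz operator $T_\Phi$ with symbol
$\Phi\in L^\omega(\mm_{m,n})$. We use repeatedly the identity
\begin{equation}
\label{2.1}
T_\Phi T_\Psi=T_{\Phi\Psi},
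\end{equation}
which holds if $\Psi$ has entries in $H^\omega$ or $\Phi$ has entries in
$\ov{H^\omega}$. The matrix obtained by placing $\Phi$ on top of $\Psi$ is denoted
by $(\Phi;\Psi)$. Matrices with no rows or no columns are allowed.

\medskip

{\bf Functions of bounded type.} Let
$$
\N_+=\{f/g:~f,g\in H^\infty,~g\ne0\},\qquad\N_-=\ov{\N_+},\qquad\K=\N_+\cap\N_-.
$$
These are fields of measurable functions on $\T$, and their nonzero elements are
nonzero almost everywhere. We have $H^\omega\subset\N_+$ and
$\pp_-L^\omega\subset\N_-$. The field $\K$ is closed under complex conjugation; its
elements are the pseudocontinuable functions of [DSS]. By Smirnov's maximum
principle, for each $\f\in\N_+\cap L^\omega$ there is an inner function $\theta$
such that $\theta\f\in H^\omega$.

\medskip

{\bf Analytic and antianalytic families.} An {\it analytic family} in $\C^n$ is a
family of subspaces
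$$
A(\z)=\Range F(\z),\qquad\z\in\T,
$$
where $F$ is a matrix over $\N_+$ with $n$ rows. {\it Antianalytic families} are
defined in the same way with $\N_-$ in place of $\N_+$. All relations between
families are understood pointwise almost everywhere.

Each minor of $F$ is either zero almost everywhere or nonzero almost everywhere.
Hence $\rank F(\z)$ is almost everywhere equal to the rank of $F$ over $\N_+$. In
particular, $\dim A(\z)$ is a constant, which we denote by $\dim A$. For the same
reason linear algebra over $\N_+$ commutes almost everywhere with evaluation at
$\z$. Thus sums and intersections of analytic families are analytic, and so are
their images and preimages under matrices over $\N_+$. The same holds for
antianalytic families and $\N_-$. Complex conjugation interchanges the two
classes, and so does passing to the orthogonal complement.

If $\mathcal E$ is a subset of $H^\omega(\C^n)$, we can choose in $\mathcal E$ a
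basis $f_1,\dots,f_d$ of its span over $\N_+$. The analytic family spanned by
$f_1,\dots,f_d$ contains $f(\z)$ almost everywhere for each $f\in\mathcal E$. We
call it the family {\it generated} by $\mathcal E$.

\begin{lem}
\label{t2.1}
Suppose that a family $V$ is both analytic and antianalytic. Then it is spanned by
the columns of a matrix over $\K$, and the orthogonal projection $\Pi(\z)$ onto
$V(\z)$ has entries in $\K$.
\end{lem}

\Pf Let $d=\dim V$, and let $F_\pm$ be $n\times d$ matrices over $\N_\pm$ whose
columns span $V$. Choose $d$ rows in which $F_+$ has a nonzero minor. The
projection onto the corresponding coordinates is bijective on $V(\z)$, so the same
minor of $F_-$ is nonzero. Multiplying $F_\pm$ on the right by invertible matrices
over $\N_\pm$, we may assume that these rows form the identity matrix in both
cases. Then $F_+=F_-$, so this matrix has entries in $\K$. Finally,
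$\Pi=F_+(F_+^*F_+)^{-1}F_+^*$. \bl

{\bf Balanced completions.} Let $A$ be an analytic family of dimension $d$ in
$\C^n$. Then there are $\U\in H^\infty(\mm_{n,d})$ and
$\Theta\in H^\infty(\mm_{n,n-d})$ such that
\begin{equation}
\label{2.2}
A=\Range\U\qquad\text{and}\qquad
\begin{pmatrix}\U&\ov\Theta\end{pmatrix}\ \text{ is unitary-valued}.
\end{equation}
Indeed, the functions in $H^2(\C^n)$ with values in $A$ form a shift-invariant
subspace that generates $A$. By the Beurling--Lax theorem [N], it equals
$\U H^2(\C^l)$ for an analytic function $\U$ with isometric values. Hence
$A=\Range\U$ and $l=d$. The function $\Theta$ is obtained in the same way from the
analytic family $\ov{A^\perp}$. Such unitary completions are due to Vasyunin [V].
They were studied under the name of balanced matrix functions in [AP], \S 3.

\medskip

{\bf Rank functions.} Let $\mathcal R$ be a ring with identity. By a {\it rank
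function} we mean a function $\rk$ from the rectangular matrices over $\mathcal R$
to the nonnegative integers such that
\begin{enumerate}
\item[(R1)] $\rk 1=1$, and zero matrices have rank $0$;
\item[(R2)] $\rk XY\le\min\{\rk X,\rk Y\}$;
\item[(R3)] $\rk(X\oplus Y)=\rk X+\rk Y$;
\item[(R4)] $\rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\rk X+\rk Y$.
\end{enumerate}
By (R2), multiplication by an invertible matrix does not change $\rk$. By (R2) and
(R3), $\rk(X+Y)\le\rk X+\rk Y$. It follows that the elements $X\in\mathcal R$ with
$\rk X=0$ form an ideal, and that $\rk$ vanishes on a matrix if and only if it
vanishes on all its entries. We need the following theorem of Malcolmson [M] (see
also [S], Ch.~7):

{\it For every rank function on $\mathcal R$ there exist a division ring $\D$ and a
unital homomorphism $\pi:\mathcal R\to\D$ such that $\rk X$ is the rank of $\pi(X)$
over $\D$ for every matrix $X$.}

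\section{\bf The Toeplitz rank of a matrix function}

In this section we associate an integer with every matrix symbol. It will be shown
in \S 4 that it coincides with the number $\rho(\Phi)$ described in the
introduction.

\medskip

{\bf Definition.} Let $\Phi\in L^\omega(\mm_{m,n})$. A {\it$\Phi$-pair} $(A,B)$
consists of an analytic family $A$ in $\C^n$ and an antianalytic family $B$ in
$\C^m$ such that $\Phi A\subset B$. Its {\it weight} is
$$
n-\dim A+\dim B.
$$
The {\it Toeplitz rank} $\rho(\Phi)$ is the least weight of a $\Phi$-pair.

\medskip

The pairs $(\{0\},\{0\})$ and $(\C^n,\C^m)$ have weights $n$ and $m$. For any
$\Phi$-pair the dimension of $\Range\Phi(\z)$ is at most $\dim B+n-\dim A$. Hence
\begin{equation}
\label{3.1}
\rank\Phi(\z)\le\rho(\Phi)\le\min\{m,n\}\quad\text{almost everywhere}.
\end{equation}
Clearly, $\rho(0)=0$, and $\rho(\f)=1$ for every nonzero scalar function $\f$.

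\begin{thm}
\label{t3.1}
Let $\Phi\in L^\omega(\mm_{m,n})$ and $r=\rho(\Phi)$. Then $T_\Phi=T_FT_G$ for some
$F\in L^\omega(\mm_{m,r})$ and $G\in L^\omega(\mm_{r,n})$. If $\Phi$ is bounded,
then $F$ and $G$ can be chosen bounded.
\end{thm}

\Pf Let $(A,B)$ be a $\Phi$-pair of weight $r$, and let $\U$ and $\Theta$ satisfy
(\ref{2.2}). Applying (\ref{2.2}) to $\ov B$, we also find an inner matrix function
$\Omega$ with $B=\Range\ov\Omega$. The orthogonal projection onto $B$ is
$\ov\Omega\Omega^{\rm t}$. Since $\U\U^*+\ov\Theta\Theta^{\rm t}=I$ and
$\Range\Phi\U\subset B$, we have
$$
\Phi=\ov\Omega\,\big(\Omega^{\rm t}\Phi\U\U^*\big)
+\big(\Phi\ov\Theta\big)\,\Theta^{\rm t}.
$$
Identity (\ref{2.1}) applies to both products. So we can take
$$
F=\begin{pmatrix}\ov\Omega&\Phi\ov\Theta\end{pmatrix},\qquad
G=\big(\Omega^{\rm t}\Phi\U\U^*;\Theta^{\rm t}\big).
$$
The number of columns of $F$ is $\dim B+n-\dim A=r$. \bl

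The next theorem shows that $\rho$ shares several properties of the usual rank.

\begin{thm}
\label{t3.2}
{\em(i)} The Toeplitz rank is not changed by multiplication by constant invertible
matrices, or by adjoining zero rows or columns. Adjoining an arbitrary row or
column increases it by $0$ or $1$.

{\em(ii)} We have
$$
\rho\begin{pmatrix}\Phi&\Lambda\\0&\Psi\end{pmatrix}\ge\rho(\Phi)+\rho(\Psi),
$$
with equality if $\Lambda=0$.

{\em(iii)} If $\Phi_0,\Phi_1,\Phi_2$ have the same number of columns, then
$$
\rho(\Phi_0;\Phi_1;\Phi_2)+\rho(\Phi_0)\le\rho(\Phi_0;\Phi_1)+\rho(\Phi_0;\Phi_2).
$$
\end{thm}

\Pf (i) The assertion about constant matrices is clear. If $(A,B)$ is a
$\Phi$-pair, then $(B^\perp,A^\perp)$ is a $\Phi^*$-pair of the same weight. Hence
$\rho(\Phi^*)=\rho(\Phi)$, and it is enough to consider rows. Let $\Phi'$ be $\Phi$
with one more row. A $\Phi$-pair $(A,B)$ gives the $\Phi'$-pair $(A,B\oplus\C)$. If
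the new row is zero, it also gives the $\Phi'$-pair $(A,B\oplus\{0\})$. Conversely,
a $\Phi'$-pair $(A,B')$ gives a $\Phi$-pair of no greater weight when we delete the
last coordinate of the vectors in $B'$.

(ii) Let $(A,B)$ be a pair for the block matrix. Put $A_1=\{x:(x,0)\in A\}$, and
let $A_2$ be the projection of $A$ onto the second group of coordinates. Define
$B_1$ and $B_2$ in the same way. Then $(A_1,B_1)$ is a $\Phi$-pair and $(A_2,B_2)$
is a $\Psi$-pair. Their weights add up to the weight of $(A,B)$. If $\Lambda=0$,
the opposite inequality is obtained by taking direct sums of pairs.

(iii) For $j=1,2$ let $(A_j,B_j)$ be a pair of least weight for
$(\Phi_0;\Phi_j)$. Let $p$ denote the projection $(y_0,y_j)\mapsto y_0$, and put
$$
B=\{(y_0,y_1,y_2):~(y_0,y_1)\in B_1,~(y_0,y_2)\in B_2\}.
$$
Then $(A_1\cap A_2,B)$ is a pair for $(\Phi_0;\Phi_1;\Phi_2)$, and
$(A_1+A_2,\,pB_1+pB_2)$ is a pair for $\Phi_0$. The map $(u,v)\mapsto pu-pv$ on
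$B_1\oplus B_2$ has range $pB_1+pB_2$, and its kernel is isomorphic to $B$.
Therefore
$$
\dim B+\dim(pB_1+pB_2)=\dim B_1+\dim B_2.
$$
Also $\dim(A_1\cap A_2)+\dim(A_1+A_2)=\dim A_1+\dim A_2$. So the two new pairs have
the same total weight as the two original ones. \bl

By permuting rows and columns, we see that (ii) also holds for lower triangular
block matrices.

\section{\bf Realizations and the rank function on $\cT$}

We now extend the Toeplitz rank to arbitrary matrices over $\cT$. For this purpose
we represent such a matrix as a Schur complement in a single block Toeplitz
operator.

\medskip

{\bf Definition.} Let $N\ge0$, and let $R$ be an $(m+N)\times(n+N)$ matrix function
with entries in $L^\omega$, written as
$$
R=\begin{pmatrix}O\\S\end{pmatrix}=\begin{pmatrix}O'&O''\\S'&E\end{pmatrix}.
$$
Suppose that the $N\times N$ block $E$ is lower triangular with ones on the
diagonal. Then $T_E$ is invertible over $\cT$. We say that $R$ is a {\it
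realization of order $N$} of the operator
$$
X=T_{O'}-T_{O''}T_E^{-1}T_{S'}.
$$
The rows of $O$ are called the {\it output rows}, and the rows of $S$ the {\it
state rows}.

\medskip

In other words, for each $f\in H^\omega(\C^n)$ there is a unique
$g\in H^\omega(\C^N)$ with $T_S(f,g)=0$, and then $Xf=T_O(f,g)$. We describe
realizations by writing their rows as linear forms $O(x,y)$ and $S(x,y)$ in
$x\in\C^n$ and $y\in\C^N$.

The symbol $\Phi$ is a realization of $T_\Phi$ of order $0$. Suppose that
$R_j=(O_j;S_j)$ is a realization of $X_j$ of order $N_j$, $j=1,2$. If $X_1$ and
$X_2$ have the same size, then $X_1+X_2$ has a realization in the variables
$x,y_1,y_2$ with
\begin{equation}
\label{4.1}
\begin{aligned}
&\text{output rows}&&O_1(x,y_1)+O_2(x,y_2),\\
&\text{state rows}&&S_1(x,y_1),\quad S_2(x,y_2).
\end{aligned}
\end{equation}
If $X_1$ has $l$ columns and $X_2$ has $l$ rows, then $X_1X_2$ has a realization of
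order $N_1+N_2+l$ in the variables $x,y_2,t,y_1$, where $t\in\C^l$, with
\begin{equation}
\label{4.2}
\begin{aligned}
&\text{output rows}&&O_1(t,y_1),\\
&\text{state rows}&&S_2(x,y_2),\quad t-O_2(x,y_2),\quad S_1(t,y_1).
\end{aligned}
\end{equation}
Every matrix over $\cT$ is a finite sum of finite products of block Toeplitz
operators, and so it has a realization. Note that by (\ref{3.1}) and Theorem
\ref{t3.2}, every realization of order $N$ satisfies
\begin{equation}
\label{4.3}
\rho(R)\ge\rho(S)=\rho(E)=N.
\end{equation}

\begin{thm}
\label{t4.1}
If $R$ is a realization of $X$ of order $N$, then the number $\rho(R)-N$ depends
only on the operator $X$.
\end{thm}

The essential case is $X=0$.

\begin{lem}
\label{t4.2}
If $R$ is a realization of the zero operator of order $N$, then $\rho(R)=N$.
\end{lem}

We first deduce the theorem from the lemma.

\medskip

{\bf Proof of Theorem \ref{t4.1}.} Let $R_j=(O_j;S_j)$, $j=1,2$, be realizations of
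$X$ of orders $N_j$. Regard all their rows as forms in $x,y_1,y_2$, and put
$S=(S_1;S_2)$, $N=N_1+N_2$. The matrix $(O_1;S)$ has the form
$$
\begin{pmatrix}R_1&0\\ *&E_2\end{pmatrix}.
$$
Its Toeplitz rank is at least $\rho(R_1)+N_2$ by Theorem \ref{t3.2}(ii), and at
most $\rho(R_1)+N_2$ by Theorem \ref{t3.2}(i). The same argument applies to
$(O_2;S)$. Thus
\begin{equation}
\label{4.4}
\rho(O_j;S)-N=\rho(R_j)-N_j,\qquad j=1,2.
\end{equation}
The matrix $(O_1-O_2;S)$ is a realization of the zero operator. By Lemma
\ref{t4.2} and (\ref{4.3}), $\rho(O_1-O_2;S)=\rho(S)$. Parts (i) and (iii) of
Theorem \ref{t3.2} now give
\begin{align*}
\rho(O_2;S)&\le\rho(O_1;O_2;S)=\rho(O_1;O_1-O_2;S)\\
&\le\rho(O_1;S)+\rho(O_1-O_2;S)-\rho(S)=\rho(O_1;S).
\end{align*}
By symmetry, $\rho(O_1;S)=\rho(O_2;S)$. It remains to apply (\ref{4.4}). \bl

{\bf Proof of Lemma \ref{t4.2}.} Let $A$ be the analytic family generated by the
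kernel of $T_R$ in $H^\omega(\C^{n+N})$. It is spanned by finitely many functions
$f_1,\dots,f_d$ in this kernel. The functions $Rf_i=\pp_-Rf_i$ have entries in
$\N_-$. Hence the family $B=RA$ is antianalytic, and $(A,B)$ is an $R$-pair. Its
weight is
$$
n+N-\dim\big(A(\z)\cap\Ker R(\z)\big).
$$
In view of (\ref{4.3}), it suffices to prove that
\begin{equation}
\label{4.5}
\dim\big(A(\z)\cap\Ker R(\z)\big)\ge n\quad\text{almost everywhere}.
\end{equation}

For $k\ge0$ put $Q_ku=\bar z^k\pp_+(z^ku)$. These operators are uniformly bounded
on each $L^p$, $1<p<\infty$. If $u$ is a trigonometric polynomial, then $Q_ku=u$
for large $k$. Consequently,
\begin{equation}
\label{4.6}
u_k\to u\ \text{ in }L^\omega\quad\Longrightarrow\quad
Q_ku_k\to u\ \text{ in }L^\omega.
\end{equation}

Fix $x\in\C^n$, and let $v_k=(z^kx,g_k)$ be the solution of $T_Sv_k=0$. Since $R$
realizes the zero operator, $T_Rv_k=0$. Put $w_k=\bar z^kv_k$. Then
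$w_k(\z)\in A(\z)$ almost everywhere and $Q_k(Rw_k)=0$. The first $n$ coordinates
of $w_k$ form the vector $x$. The remaining ones are given by
$$
w_k^{(n+j)}=-Q_k\Big(\sum_{i<n+j}S_{ji}\,w_k^{(i)}\Big),\qquad1\le j\le N,
$$
because $E$ is lower triangular with ones on the diagonal. By (\ref{4.6}) and
induction on $j$, the sequence $w_k$ converges in $L^\omega$ to a function $w$.
Another application of (\ref{4.6}) shows that $Rw=0$. A subsequence of $w_k$
converges almost everywhere, so $w(\z)\in A(\z)$ almost everywhere.

Thus $A(\z)\cap\Ker R(\z)$ contains, for almost all $\z$, a vector whose first $n$
coordinates form $x$. Letting $x$ run over a basis of $\C^n$, we obtain
(\ref{4.5}). \bl

Theorem \ref{t4.1} allows us to define, for every matrix $X$ over $\cT$,
\begin{equation}
\label{4.7}
\rk X=\rho(R)-N,
\end{equation}
where $R$ is any realization of $X$ and $N$ is its order. In particular,
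\begin{equation}
\label{4.8}
\rk T_\Phi=\rho(\Phi).
\end{equation}
The expressions ``finite rank'' and ``infinite rank'' will always refer to the
dimension of the range of an operator, and not to $\rk$.

\begin{thm}
\label{t4.3}
The function $\rk$ is a rank function on $\cT$.
\end{thm}

\Pf It is nonnegative by (\ref{4.3}), and (R1) follows from (\ref{4.8}).

Let $R$ be the realization (\ref{4.2}) of $X_1X_2$. Delete the $l+N_1$ columns that
correspond to $t$ and $y_1$. What remains is $R_2$, up to zero rows and the signs
and order of the rows. Hence $\rho(R)\le\rho(R_2)+l+N_1$, that is,
$\rk X_1X_2\le\rk X_2$. If we delete instead the first $N_2+l$ state rows, what
remains is $R_1$ with zero columns adjoined. Hence $\rk X_1X_2\le\rk X_1$. This
proves (R2).

Now take realizations $R_X,R_Y,R_Z$ of $X,Y,Z$. The block matrix in (R4) has a
realization with output rows
$$
O_X(x_1,y_X)+O_Z(x_2,y_Z),\qquad O_Y(x_2,y_Y)
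$$
and state rows $S_X(x_1,y_X)$, $S_Z(x_2,y_Z)$, $S_Y(x_2,y_Y)$. Arrange the columns
in the groups $(x_1,y_X)$, $y_Z$, $(x_2,y_Y)$. After a permutation of the rows, the
realization becomes block upper triangular with diagonal blocks $R_X$, $E_Z$,
$R_Y$. So (R4) follows from Theorem \ref{t3.2}(ii) and (\ref{4.3}). If $Z=0$, we
take for $R_Z$ the zero symbol, of order $0$. The realization is then
$R_X\oplus R_Y$, which gives (R3). \bl

\begin{cor}[the law of nullity]
\label{t4.4}
Let $X$ and $Y$ be matrices over $\cT$ of sizes $m\times l$ and $l\times n$. Then
$$
\rk XY\ge\rk X+\rk Y-l.
$$
\end{cor}

\Pf Elementary block row and column operations transform
$\begin{pmatrix}Y&I_l\\0&X\end{pmatrix}$ into $XY\oplus I_l$. Apply (R4), (R3) and
(R1). \bl

The function $\rk$ can be described without reference to realizations. The second
assertion below says that it is the stable rank in the sense of [CS].

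\begin{thm}
\label{t4.5}
For $\Phi\in L^\omega(\mm_{m,n})$ the number $\rho(\Phi)$ is the least $r$ such
that $T_\Phi=T_FT_G$ with $F\in L^\omega(\mm_{m,r})$ and
$G\in L^\omega(\mm_{r,n})$. For a matrix $X$ over $\cT$ the number $\rk X$ is the
least $r$ such that, for some $N$, there is a factorization $X\oplus I_N=YZ$ over
$\cT$ in which $Y$ has $N+r$ columns.
\end{thm}

\Pf If $Y$ has $s$ columns, then $\rk YZ\le\rk I_s=s$. Together with (\ref{4.8})
and (R3), this shows that no smaller value of $r$ is possible in either case. The
first factorization is provided by Theorem \ref{t3.1}. For the second one, take a
realization $R$ of $X$ of order $N$. Then
$$
T_R=\begin{pmatrix}I&T_{O''}T_E^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}X&0\\0&I_N\end{pmatrix}
\begin{pmatrix}I&0\\T_{S'}&T_E\end{pmatrix},
$$
and the outer factors are invertible over $\cT$. Since $\rho(R)=N+\rk X$, it
remains to apply Theorem \ref{t3.1} to $R$. \bl

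\section{\bf The ideal generated by model projections}

In this section we find the operators $X\in\cT$ with $\rk X=0$. Observe first that
every $X\in\cT$ can be written as
\begin{equation}
\label{5.1}
X=T_aT_b=\sum_{j=1}^NT_{a_j}T_{b_j},\qquad a_j\in H^\omega,\quad
b_j\in\ov{H^\omega},
\end{equation}
where $a$ is the row formed by the $a_j$ and $b$ is the column formed by the $b_j$.
Indeed, the set of such sums contains $I$. It is also invariant under left
multiplication by Toeplitz operators, since by (\ref{2.1})
$$
T_\f T_{a_j}T_{b_j}=T_{\pp_+(\f a_j)}T_{b_j}+T_1T_{b_j\pp_-(\f a_j)}.
$$
This step is the reason for working in $L^\omega$: the functions $a_j$ and $b_j$
can be unbounded even if $X$ is formed from bounded symbols.

\begin{lem}
\label{t5.1}
Let $\Pi$ be an $N\times N$ matrix over $\K$ whose values are orthogonal
projections. Let $u$ be a row and $v$ a column, both with entries in $L^\omega$. If
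$u\Pi=0$ and $\Pi v=v$, then $T_uT_v\in\M$.
\end{lem}

\Pf Choose a scalar inner function $\theta$ such that $\Lambda=\theta\Pi$ has
entries in $H^\infty$. Then $\Lambda^*=\bar\theta\Pi$ has entries in
$\ov{H^\infty}$. We let scalar operators act on vector functions coordinatewise.
Since $\bar\theta v=\Lambda^*v$, identity (\ref{2.1}) gives
$T_{\bar\theta}T_v=T_{\Lambda^*}T_v$. Hence
$$
T_uT_v=T_uP_\theta T_v+T_uT_\theta T_{\bar\theta}T_v
=T_uP_\theta T_v+T_{\theta u}T_{\Lambda^*}T_v.
$$
Next, $\theta^2\Lambda^*=\Lambda$, and so
$$
T_{\theta u}T_{\Lambda^*}T_{\theta^2}=T_{\theta u}T_\Lambda=T_{\theta u\Lambda}=0.
$$
Therefore $T_{\theta u}T_{\Lambda^*}=T_{\theta u}T_{\Lambda^*}P_{\theta^2}$, and
$$
T_uT_v=T_uP_\theta T_v+T_{\theta u}T_{\Lambda^*}P_{\theta^2}T_v\in\M.
\qquad\blacksquare
$$

\begin{thm}
\label{t5.2}
Let $X\in\cT$ be given by {\em(\ref{5.1})}. The following are equivalent:

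{\em(i)} $X\in\M$;

{\em(ii)} $\rk X=0$;

{\em(iii)} there is a matrix $\Pi$ over $\K$ whose values are orthogonal
projections and which satisfies $a\Pi=0$ and $\Pi b=b$.
\end{thm}

\Pf (i)$\Rightarrow$(ii). We have $T_{\bar\theta}P_\theta=0$ and
$\rk T_{\bar\theta}=1$. By Corollary \ref{t4.4}, $\rk P_\theta=0$. Since the
operators on which $\rk$ vanishes form an ideal, $\rk$ vanishes on $\M$.

(ii)$\Rightarrow$(iii). The operator $X$ has the following realization of order
$N$:
$$
R(x,y)=(ay,\;y-bx),\qquad x\in\C,\quad y\in\C^N.
$$
Since $\rho(R)=N$, there is an $R$-pair $(A,B)$ with $\dim A=\dim B+1$. Put
$$
Gy=(ay,y)=R(0,y),\qquad A_0=\{y:~(0,y)\in A\}.
$$
The matrix $G$ has entries in $\N_+$ and injective values. We have $GA_0\subset B$
and $\dim A_0\ge\dim A-1=\dim B$. It follows that
$$
GA_0=B\qquad\text{and}\qquad\dim A_0=\dim A-1.
$$
By the second equality, $A$ contains a vector function $(1,y_0)$ with
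$y_0\in\N_+^N$. Its image $R(1,y_0)=Gy_0-(0,b)$ lies in $B$. Hence
$$
B+\C\,(0,b)=B+\C\,Gy_0=G(A_0+\C y_0).
$$
Denote this family by $B'$. The first expression shows that it is antianalytic, and
the last one shows that it is analytic. So the family
$$
V=\{y:~(0,y)\in B'\}
$$
is also both analytic and antianalytic. It contains $b$. Since
$B'\subset\Range G$, we have $aV=\{0\}$. By Lemma \ref{t2.1}, the orthogonal
projection $\Pi$ onto $V$ has the required properties.

The implication (iii)$\Rightarrow$(i) follows from Lemma \ref{t5.1}. \bl

{\bf Remark.} The columns of $\Pi$ in (iii) are linear relations over $\K$ between
the $a_j$. So if $a_1,\dots,a_N$ are linearly independent over $\K$ and $b\ne0$,
then $X\notin\M$.

\section{\bf Zero divisors and the division ring}

We can now prove the main result of the paper.

\begin{thm}
\label{t6.1}
{\em(i)} If $X_1,\dots,X_k\in\cT$ and $X_1\cdots X_k\in\M$, then $X_j\in\M$ for some
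$j$.

{\em(ii)} There exist a division ring $\D$ and a unital homomorphism
$\pi:\cT\to\D$ with kernel $\M$. For every matrix $X$ over $\cT$ the rank of
$\pi(X)$ over $\D$ is equal to $\rk X$.

{\em(iii)} The ideal $\M$ contains all finite rank operators in $\cT$ and no
nonzero Toeplitz operator.

{\em(iv)} If $\mathcal J$ is a proper ideal of $\cT$ and $\cT/\mathcal J$ has no
zero divisors, then $\M\subset\mathcal J$.
\end{thm}

\Pf (i) If $X,Y\notin\M$, then $\rk X\ge1$ and $\rk Y\ge1$ by Theorem \ref{t5.2}.
By Corollary \ref{t4.4}, $\rk XY\ge1$, and so $XY\notin\M$. The general case
follows by induction.

(ii) Apply Malcolmson's theorem to the rank function of Theorem \ref{t4.3}. The
kernel of $\pi$ is $\M$ by Theorem \ref{t5.2}.

(iii) If $\f\ne0$, then $\rk T_\f=\rho(\f)=1$, and so $T_\f\notin\M$. Suppose that
$X\in\cT$ has finite rank. Let $u_1,\dots,u_s\in H^\omega$ be an orthonormal basis
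of its range, and put $v_j=X^*u_j\in H^\omega$. Since $P_z$ is the projection onto
the constants, we have
$$
Xf=\sum_j(f,v_j)u_j=\sum_jT_{u_j}P_zT_{\bar v_j}f.
$$
Thus $X\in\M$.

(iv) Since $T_{\bar\theta}T_\theta=I$, the operator $T_{\bar\theta}$ does not belong
to $\mathcal J$. Since $T_{\bar\theta}P_\theta=0$, it follows that
$P_\theta\in\mathcal J$. \bl

In particular, a product of operators in $\cT\setminus\M$ always has infinite rank.
Note that Malcolmson's theorem was used only for part (ii).

\medskip

{\bf Remark.} Let $\pi'$ be any unital homomorphism of $\cT$ into a division ring.
Applying $\pi'$ to the factorization in Theorem \ref{t4.5}, we see that the rank of
$\pi'(X)$ is at most $\rk X$ for every matrix $X$. So the division subring of $\D$
generated by $\pi(\cT)$ is the universal division ring of fractions of $\cT/\M$ in
the sense of [C].

\medskip

Part (ii) makes linear algebra available for matrices over $\cT$. Here are two
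examples. We write $X\equiv Y$ if all entries of $X-Y$ belong to $\M$.

\begin{cor}
\label{t6.2}
Let $X$ and $Y$ be $n\times n$ matrices over $\cT$.

{\em(i)} If $XY\equiv I$, then $YX\equiv I$.

{\em(ii)} If $p(X)\equiv0$ for some nonzero complex polynomial $p$, then this holds
for a nonzero polynomial of degree at most $n$. In particular, every algebraic
operator in $\cT$ belongs to $\C I+\M$.
\end{cor}

\Pf Part (i) holds because a square matrix over $\D$ with a one-sided inverse is
invertible. For (ii), let $p(t)=(t-\lambda_1)\cdots(t-\lambda_d)$ have the least
possible degree. Let $p_j$ be the product of its first $j$ factors, and let $W_j$
be the range of $\pi(p_j(X))$ in the right vector space $\D^n$. Then
$$
\D^n=W_0\supset W_1\supset\dots\supset W_d=\{0\}.
$$
The matrix $\pi\big((p/p_j)(X)\big)$ annihilates $W_j$. If $W_j=W_{j-1}$, it also
annihilates $W_{j-1}$, and then the factor $t-\lambda_j$ can be removed from $p$.
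So all the inclusions are strict, and $d\le n$. \bl

\section{\bf Products of block Toeplitz operators}

For block Toeplitz operators the preceding results can be stated without reference
to $\cT$ or $\M$. Recall that by Theorems \ref{t3.1} and \ref{t4.5}, for a bounded
symbol $\Phi$ the number $\rho(\Phi)$ is the least inner size of a factorization
$T_\Phi=T_FT_G$ with bounded $F$ and $G$.

\begin{thm}
\label{t7.1}
Let $\Phi_j\in L^\omega(\mm_{n_{j-1},n_j})$, $1\le j\le k$. If the operator
$T_{\Phi_1}\cdots T_{\Phi_k}$ has finite rank, then
\begin{equation}
\label{7.1}
\rho(\Phi_1)+\dots+\rho(\Phi_k)\le n_1+\dots+n_{k-1}.
\end{equation}
In particular, if all symbols have size $n\times n$, then {\em(\ref{1.2})} holds,
and at least one factor can be written as $T_FT_G$ with $F$ of size $n\times(n-1)$
and $G$ of size $(n-1)\times n$.
\end{thm}

\Pf The entries of the product have finite rank. By Theorems \ref{t6.1}(iii) and
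\ref{t5.2}, the function $\rk$ vanishes on them, and hence on the product. On the
other hand, Corollary \ref{t4.4}, (\ref{4.8}) and induction give
$$
\rk\big(T_{\Phi_1}\cdots T_{\Phi_k}\big)\ge
\sum_{j=1}^k\rho(\Phi_j)-\sum_{j=1}^{k-1}n_j.
$$
This proves (\ref{7.1}). For square symbols it follows that $\rho(\Phi_j)<n$ for
some $j$. We apply Theorem \ref{t3.1} to this symbol, adjoining zero columns to $F$
and zero rows to $G$ if necessary. \bl

Inequality (\ref{1.2}) is the only restriction on the Toeplitz ranks of the factors
in a zero product. Indeed, if $0\le r_j\le n$ and $\sum(n-r_j)\ge n$, then there are
constant diagonal projections of ranks $r_1,\dots,r_k$ whose product is zero.

By (\ref{3.1}), one can replace $\rho(\Phi_j)$ in (\ref{7.1}) by the essential
supremum of $\rank\Phi_j(\z)$. The following example shows how much can be lost in
doing so.

\medskip

{\bf Example.} Let $u$ be the column with entries $1,e^z,\dots,e^{(n-1)z}$, and let
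$\Phi=uu^*$. This symbol is real analytic and all its values have rank one. We
claim that $\rho(\Phi)=n$.

Let $c=(c_0,\dots,c_{n-1})$ be a nonzero vector over $\N_+$. Then $u^*c\ne0$ almost
everywhere. To see this, we may assume that $c_j\in H^\infty$. The function $u^*c$
is the boundary function of $\sum_jc_j(z)e^{j/z}$. If it vanishes on a set of
positive measure, then this sum vanishes in the punctured disk by the
Luzin--Privalov theorem. Letting $z\to0$ along the positive axis, we find that the
last nonzero $c_j$ has a zero of infinite order, which is impossible.

Now let $(A,B)$ be a $\Phi$-pair with $A\ne\{0\}$. By what we have just proved,
$u\in B$. Then $u^*$ annihilates the analytic family $B^\perp$, and so
$B^\perp=\{0\}$. Thus every $\Phi$-pair has $A=\{0\}$ or $B=\C^n$, and its weight is
at least $n$.

\section{\bf Mixed products of Toeplitz and Hankel operators}

For $\f\in L^\omega$ put $\check\f(z)=\f(\bar z)$ and
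$\f^\#(z)=\ov{\f(\bar z)}$. The map $\f\mapsto\check\f$ interchanges $\N_+$ and
$\N_-$, and so it preserves $\K$. The map $\f\mapsto\f^\#$ preserves $\N_+$. Let
$Jf=\bar z\check f$. The {\it Hankel operator} $\Gamma_\f$ is defined on $H^\omega$
by
$$
\Gamma_\f f=J\pp_-\f f=\pp_+J\f f.
$$
Its matrix in the basis $\{z^j\}_{j\ge0}$ is $\{\hat\f(-i-j-1)\}$, and hence
$\Gamma_\f^*=\Gamma_{\f^\#}$. It follows from the definition that
\begin{equation}
\label{8.1}
\Gamma_\f T_a=\Gamma_{\f a},\qquad T_b\Gamma_\psi=\Gamma_{\check b\psi},\qquad
\Gamma_\f\Gamma_\psi=T_{\check\f\psi}-T_{\check\f}T_\psi
\end{equation}
for $a\in H^\omega$ and $b\in\ov{H^\omega}$.

Recall that $\Gamma_\f$ is injective if and only if $\f\notin\N_+$ (see [Ab]).
Indeed, if $\Gamma_\f f=0$ and $f\ne0$, then $\f=(\f f)/f\in\N_+$. If $\f\in\N_+$,
then $\Gamma_\f T_\theta=0$ for some inner function $\theta$. So a Hankel operator
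with nontrivial kernel always occurs in a zero product with a nonzero Toeplitz
operator, and the hypothesis of the next theorem cannot be weakened.

\begin{thm}
\label{t8.1}
Let $W$ be a finite product in which each factor is either an operator in
$\cT\setminus\M$ or an injective Hankel operator. Then $W$ has infinite rank. In
particular, this holds for every product of nonzero Toeplitz operators and
injective Hankel operators.
\end{thm}

We need two lemmas. The first assertion of Lemma \ref{t8.2} is known; see, e.g.,
[GLM], \S 2.

\begin{lem}
\label{t8.2}
Let $\f,\psi\in L^\omega$. If $X\in\cT$, then $\Gamma_\f X\Gamma_\psi\in\cT$. If
$X\in\M$, then $\Gamma_\f X\Gamma_\psi\in\M$.
\end{lem}

\begin{lem}
\label{t8.3}
If $\f\notin\N_+$, then $\Gamma_\f^*\Gamma_\f\notin\M$ and
$\Gamma_\f\Gamma_\f^*\notin\M$.
\end{lem}

We assume the lemmas for the moment and prove the theorem.

\medskip

{\bf Proof of Theorem \ref{t8.1}.} Let $X\in\cT\setminus\M$ and
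$\f,\psi\notin\N_+$. We claim that $\Gamma_\f X\Gamma_\psi\notin\M$. Otherwise, by
Lemma \ref{t8.2}, the ideal $\M$ would contain
$$
\Gamma_\f^*\big(\Gamma_\f X\Gamma_\psi\big)\Gamma_\psi^*
=\big(\Gamma_\f^*\Gamma_\f\big)\,X\,\big(\Gamma_\psi\Gamma_\psi^*\big).
$$
This contradicts Lemma \ref{t8.3} and Theorem \ref{t6.1}(i).

Suppose that $W$ has finite rank. Multiplying it by one more injective Hankel
operator if necessary, we may assume that the number of Hankel factors is even.
Then
$$
W=X_0\big(\Gamma_{\f_1}X_1\Gamma_{\f_2}\big)X_2
\big(\Gamma_{\f_3}X_3\Gamma_{\f_4}\big)\cdots X_{2s},
$$
where each $X_j$ is a possibly empty product of operators in $\cT\setminus\M$. By
Theorem \ref{t6.1}(i), no $X_j$ belongs to $\M$. By the claim, the operators in
parentheses also belong to $\cT\setminus\M$. Hence $W\in\cT\setminus\M$, which
contradicts Theorem \ref{t6.1}(iii). \bl

{\bf Proof of Lemma \ref{t8.2}.} Write $X=T_aT_b$ as in (\ref{5.1}), and put
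$u=\check\f\check a$, $v=\psi\check b$. By (\ref{8.1}),
$$
\Gamma_\f X\Gamma_\psi=\sum_j\Gamma_{\f a_j}\Gamma_{\check b_j\psi}
=T_{uv}-T_uT_v\in\cT.
$$
Suppose that $X\in\M$, and let $\Pi$ be as in Theorem \ref{t5.2}(iii). The matrix
$\check\Pi$ has entries in $\K$, its values are orthogonal projections, and
$u\check\Pi=0$, $\check\Pi v=v$. Hence $uv=0$, and $T_uT_v\in\M$ by Lemma
\ref{t5.1}. \bl

{\bf Proof of Lemma \ref{t8.3}.} By (\ref{8.1}),
$\Gamma_\f^*\Gamma_\f=T_{|\f|^2}-T_{\bar\f}T_\f$. This operator has the realization
$$
R=\begin{pmatrix}|\f|^2&\bar\f\\\f&1\end{pmatrix}
$$
of order $1$. If it belongs to $\M$, then there is an $R$-pair $(A,B)$ of weight
$1$. There are two possibilities. If $\dim A=1$ and $B=\{0\}$, then
$A=\Ker R=\C\,(1,-\f)$. Since $A$ is analytic, $\f\in\N_+$. If $A=\C^2$ and
$\dim B=1$, then $B=\Range R=\C\,(\bar\f,1)$. Since $B$ is antianalytic,
$\bar\f\in\N_-$, and again $\f\in\N_+$. This proves the first assertion. The second
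one is obtained by applying the first to $\f^\#$. \bl

\end{document}
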